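\documentclass[a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\nn}{{\cal N}}
\newcommand{\dd}{{\rm d}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Resumming short periodic orbits in the spectra of integrable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spectral determinants built from the periodic orbits of an integrable map have been found numerically to give poor eigenvalues unless edge corrections are added to the traces. We prove that these corrections are unnecessary if the series for the determinant is continued beyond the dimension of the Hilbert space and ended smoothly. For an integrable twist map with $N$ states, this tapered determinant locates most eigenvalues to within $O(N^{-1/2}\log N)$ mean spacings, for most values of the time step. Since edges are then harmless, phase space can be cut into many thin rings. After one refinement step, orbits of period at most $N^{1/3+\epsilon}$ give all but an arbitrarily small fraction of the eigenvalues to within a vanishing fraction of the mean spacing. The usual resummation requires periods up to $N/2$. We show that the exponent $1/3$ is optimal in the class of maps considered. We also prove convergence for the quadratic model, with a time step of order $\hbar$, in which the failure was first observed.
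\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{intro}

Periodic orbit quantization is usually understood to require all orbits up to a fixed fraction of the Heisenberg time, which for a map with $N$ states is $N$ iterations. The resummations of Berry and Keating~\cite{BK90,BK92} and of Bogomolny~\cite{Bog92} use the functional equation of the spectral determinant to bring this fraction down to one half. For integrable systems the complete orbit sum is equivalent to torus quantization~\cite{BT}. Ozorio de Almeida, Lewenkopf and Tomsovic~\cite{OLT} asked whether a finite set of short orbits can do as well, and tested the determinant on a stroboscopic map confined to a ring in phase space. Their numerical answer was negative. The edge terms missing from the semiclassical traces spoiled the zeros, and symmetrization did not repair them. Agreement improved when edge corrections, of the kind derived in~\cite{ES}, were added.

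Other methods are available. Harmonic inversion works well for the circle billiard, with orbits up to about twice the Heisenberg time~\cite{WMW}. Weighting the orbits by several observables shortens this time by roughly the number of observables, an estimate made in~\cite{WMW} for small numbers only. Filter diagonalization of a single signal now has rigorous error bounds, with a threshold at the Heisenberg time~\cite{SCR}. Cieliebak and Frauenfelder~\cite{CF} construct the torus-quantized spectrum from the marked actions of all the periodic orbits. We know of no proof that a determinant built from uncorrected Berry-Tabor terms converges, nor of a resummation shown to work with periods that grow as a smaller power of the Heisenberg time. Both are given here.

We keep the setting of~\cite{OLT}. A Hamiltonian $H(I)$ is restricted to ${\cal I}_-\le I<{\cal I}_+$, with the edges rounded to multiples of $\hbar$, and is observed at intervals $\tau$. Put
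\begin{equation}
x=\frac{I-{\cal I}_-}{\hbar}\in[0,N],\qquad f(x)=\frac{\tau H(I)}{2\pi\hbar},\qquad e(y)=e^{2\pi i y}.
\end{equation}
The quantized actions are $x_n=n+\frac12$, $0\le n<N$. The map $U$ has eigenvalues $e(-f(x_n))$, so the zeros of $\det(1-zU)$ are $z_n=e(f(x_n))$. If $H$ is $C^3$ with $H''>0$, and $\tau$ is fixed as $\hbar\to0$, there is a constant $C_0$ such that
\begin{equation}
\label{twist}
\frac{1}{C_0N}\le f''\le\frac{C_0}{N},\qquad |f'''|\le\frac{C_0}{N^2}.
\end{equation}
This is also the scaling of the Poincar\'e map of an integrable system with two freedoms. We assume (\ref{twist}) until Section~\ref{model}.

A {\it ring} with $K$ states is an interval $[a,b)\subset[0,N]$ with integer ends and $b-a=K$. The choice $K=N$ gives the whole map. The exact and semiclassical traces of a ring are
\begin{equation}
\label{traces}
t_l=\sum_{a\le x_n<b}e(-lf(x_n)),\qquad s_l=\sum_{m:\ a\le x_{m,l}<b}A_{m,l},
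\end{equation}
where the periodic orbits are given by $lf'(x_{m,l})=m$ and
\begin{equation}
\label{amp}
A_{m,l}=\frac{(-1)^m}{\sqrt{lf''(x_{m,l})}}\;e\!\left(mx_{m,l}-lf(x_{m,l})-\tfrac18\right).
\end{equation}
These are the uncorrected traces of~\cite{OLT}, and we insert them in the usual recurrence
\begin{equation}
\label{rec}
c_0=1,\qquad c_k=-\frac1k\sum_{l=1}^kc_{k-l}\,s_l .
\end{equation}
Only the last step is changed. Fix any $0<\eta\le1$ and a smooth function $w$, specified in Section~\ref{taper}, which equals $1$ on $[0,1]$ and vanishes outside $(-\eta,1+\eta)$. The {\it tapered determinant} is
\begin{equation}
\label{Q}
Q(z)=\sum_{k\ge0}w(k/K)\,c_kz^k .
\end{equation}
It involves the orbits of period at most $L=(1+\eta)K$. Smoothing the end of a pseudo-orbit series is an idea of Berry and Keating~\cite{BK92}, who apply it at half the Heisenberg time together with the functional equation. Here the smoothing is placed where the exact coefficients vanish, and the functional equation is not used.

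Section~\ref{st} bounds the edge errors in mean square. Section~\ref{taper} shows that the zeros of $Q$ are stable under such errors, uniformly in the dimension, so that $Q$ resolves typical rings whenever $K/N^{1/3}\to\infty$. In Section~\ref{equiv} we recover most of the spectrum of the whole map from periods up to $N^{1/3+\epsilon}$ and show that this exponent is optimal. Section~\ref{model} treats the model of~\cite{OLT} with $\tau$ of order $\hbar$.

We write $X\ll Y$ for $|X|\le CY$ with $C$ independent of $N$ and $K$, and $X\asymp Y$ if $X\ll Y\ll X$. The distance from $y$ to the nearest integer is $\|y\|$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Errors in the semiclassical trace}
\label{st}

The passage from $t_l$ to $s_l$ is known in number theory as van der Corput's transformation~\cite{Tit}. We need a version that assumes only three derivatives. It is proved in the Appendix.

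\begin{lemma}
\label{edge}
Let $\Psi\in C^3[a,b]$, with $b-a\ll N$, $\Psi''\asymp\lambda$ positive, $\Psi'''\ll\lambda/N$ and $1/N\le\lambda\le2$. Define $\xi_m$ by $\Psi'(\xi_m)=m$. Then
\begin{equation}
\sum_{a\le n<b}e(-\Psi(n))=\sum_{a\le\xi_m<b}\frac{e(m\xi_m-\Psi(\xi_m)-\frac18)}{\sqrt{\Psi''(\xi_m)}}+O\big(E(a)+E(b)+\log N\big),
\end{equation}
where $E(x)=\min(\lambda^{-1/2},\|\Psi'(x)\|^{-1})$.
\end{lemma}

Take $\Psi(x)=lf(x+\frac12)$ and $\lambda=l/N$. The shift by $\frac12$ produces the sign in (\ref{amp}), and for $l\le 2N$ we obtain
\begin{equation}
\label{err}
t_l-s_l\ll E_l(a)+E_l(b)+\log N,\qquad E_l(x)=\min\!\Big(\sqrt{N/l},\ \|lf'(x)\|^{-1}\Big).
\end{equation}
When an orbit lies near an edge, the error can be as large as the term of that orbit. This happens for few periods, however, and only a mean square will matter. Put $d_l=t_l-s_l$ for $l\le L$ and $d_l=0$ for $l>L$. For any sequence $\alpha$ define
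\begin{equation}
\label{norm}
\nn(\alpha)^2=\frac1{K^2}\sum_{l\ge1}\Big(\frac Kl\Big)^{1/3}e^{-l/K}|\alpha_l|^2 .
\end{equation}
Traces of the Poissonian size $\sqrt K$ have $\nn\asymp1$. The small parameter of the problem is
\begin{equation}
\label{delta}
\delta=\Big(\frac N{K^3}\Big)^{1/4}+\frac{\log N}{\sqrt K}.
\end{equation}

An overbar denotes either of two averages:
\begin{itemize}
\item[(a)] over the $N-K+1$ rings with $K$ states, where $K\le N^{2/5}$ and $f$ is any function obeying (\ref{twist});
\item[(b)] over $\tau$ in a fixed interval $[\tau_1,\tau_2]\subset(0,\infty)$, for any one ring with $K\le N$, assuming $H'\ne0$ on $[{\cal I}_-,{\cal I}_+]$.
\end{itemize}
In (a) the constants depend on $f$ only through $C_0$. We call the level $n$ {\it $\Delta$-isolated} if $\|f(x_n)-f(x_{n'})\|\ge\Delta$ whenever $0<|n-n'|\le3K$.

\begin{lemma}
\label{means}
For either average, $\overline{\nn(t)^2}\ll1$ and $\overline{\nn(d)^2}\ll\delta^2$. The mean fraction of the levels of the ring that are not $\Delta$-isolated is $\ll K\Delta+N^{-1/5}$.
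\end{lemma}

\pf
Consider first (a). As $x$ runs over the integers in $[0,N]$, $lf'(x)$ advances in steps $\asymp l/N$ and comes near $O(l)$ integers. Each passage contributes
\[
\ll \frac Nl+\sum_{i\ge1}\min\Big(\frac Nl,\frac{N^2}{l^2i^2}\Big)\ll\Big(\frac Nl\Big)^{3/2}
\]
to $\sum_xE_l(x)^2$. Hence $\overline{E_l^2}\ll\sqrt{N/l}$ at both edges, and (\ref{err}) gives
\begin{equation}
\label{dmean}
\overline{\nn(d)^2}\ll\frac1{K^2}\sum_{l\le2K}\Big(\frac Kl\Big)^{1/3}\Big(\sqrt{N/l}+\log^2N\Big)\ll\delta^2 .
\end{equation}

For $j\ge1$ let $G_j(x)=f(x+j)-f(x)$, so that $G_j'\asymp j/N$ and $G_j''\ll j/N^2$. Sum $|t_l|^2$ over the rings, adding the incomplete ones that overlap the ends of $[0,N]$. Expanding the square, we find
\[
\sum_a|t_l|^2\le KN+2K\sum_{j=1}^{K-1}\Big|\sum_ne(lG_j(x_n))\Big| .
\]
Suppose that $l\le N/(2C_0K)$. The increments $\mu_n=lG_j(x_{n+1})-lG_j(x_n)$ are then $\asymp lj/N$ and at most $\frac12$, and successive ones differ by $O(lj/N^2)$. So $1/(e(\mu_n)-1)$ has size and total variation $\ll N/(lj)$. By summation by parts the inner sum is $\ll N/(lj)$. Thus $\overline{|t_l|^2}\ll K(1+l^{-1}\log K)$. For larger $l$ we use $|t_l|\le K$ and the factor $e^{-l/K}$, since $l/K\gg N^{1/5}$. It follows that $\overline{\nn(t)^2}\ll1$.

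The function $G_j$ comes near $O(j)$ integers, and it stays within $\Delta$ of each for $O(1+\Delta N/j)$ values of $n$. Summing over $j\le3K$, at most $O(K\Delta N+K^2)$ levels fail to be $\Delta$-isolated. Each lies in at most $K$ rings, and $K^2/N\le N^{-1/5}$. This proves the last claim.

In (b), $f$ is proportional to $\tau$, with $|f'|\asymp1$ and $|f(x_n)-f(x_{n'})|\asymp|n-n'|$. The average of $E_l^2$ is $\ll\int_0^{1/2}\min(N/l,y^{-2})\,\dd y\ll\sqrt{N/l}$, so (\ref{dmean}) holds again. Majorizing the interval of $\tau$ by a smooth bump gives
\[
\overline{|t_l|^2}\ll\sum_{n,n'}(1+|n-n'|)^{-2}\ll K
\]
for every $l$. Finally, each pair $n\neq n'$ has $\|f(x_n)-f(x_{n'})\|<\Delta$ only for a set of $\tau$ of measure $\ll\Delta$.
\epf

Parameter averages like (b) are a standard device in the spectral statistics of integrable maps~\cite{Zel}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
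\section{The tapered determinant}
\label{taper}

Let $P(z)=\prod_j(1-z/z_j)$ be the exact determinant of the ring. The $c_k$ with $k\le L$ are Taylor coefficients of
\begin{equation}
\label{F}
F(z)=P(z)\exp\Big(\sum_l d_l\,z^l/l\Big),
\end{equation}
which has exactly the right zeros. Any damage is therefore done in truncating $F$.

Suppose that the series is cut sharply at degree $K$ and that only $d_1$ is nonzero. To first order, $P$ changes by $d_1zP$ minus the top term of $d_1zP$, whose coefficient has modulus $|d_1|$. The zero $z_j$ then moves by $|d_1/P'(z_j)|$. Since $\log|P'(z_j)|$ is a sum over the entire spectrum, distant levels can magnify the error enormously. A smooth truncation, by contrast, is a convolution over a few mean spacings, and it compares $P$ only with its own nearby values.

To make this precise we need a rapidly decaying kernel. Following Ingham~\cite{Ing}, let $w$ be the convolution of the indicator of $[-\eta/2,1+\eta/2]$ with the uniform probability densities on $[-\rho_j,\rho_j]$, $j\ge1$. Here $\rho_j$ is proportional to $1/(j\log^2(j+1))$ and $\sum\rho_j=\eta/4$. Write $w(y)=\int W(\xi)e^{iy\xi}\dd\xi$. For $|{\rm Im}\,\xi|\le2$, the $j$th factor of $W$ is at most $e^{2\rho_j}\min(1,|\rho_j\xi|^{-1})$, and $|\rho_j\xi|\ge2$ for $\gg|\xi|/\log^2|\xi|$ values of $j$ when $|\xi|$ is large. Hence
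\begin{equation}
\label{W}
W(\xi)\ll\exp(-|\xi|^{0.99}),\qquad|{\rm Im}\,\xi|\le2 .
\end{equation}
For an entire function $G=\sum g_kz^k$, termwise integration and a shift of contour give
\begin{equation}
\label{conv}
\sum_kw(k/K)\,g_k\big(z_0e^{i\zeta/K}\big)^k=\int_{-\infty}^\infty G\big(z_0e^{(i\xi-\nu)/K}\big)\,W(\xi+i\nu-\zeta)\,\dd\xi ,
\end{equation}
where $|z_0|=1$, $|\zeta|\le1$ and $0\le\nu\le1$.

The following statement makes no reference to the classical dynamics.

\begin{theorem}
\label{stable}
Given $B,\varepsilon>0$ and $0<\gamma\le1$, there are $C,\delta_0>0$, depending only on these numbers and on $w$, with the following property. Let $z_1,\dots,z_K$ lie on the unit circle and $t_l=\sum_jz_j^{-l}$. Let $Q$ be built from any numbers $s_l$, and suppose that $\nn(t)\le B$ and $\nn(d)\le\delta_1$, where $0<\delta_1\le\delta_0$. Then, with at most $\varepsilon K$ exceptions, every $z_j$ whose distance from all the others is at least $\gamma/K$ has exactly one zero of $Q$ within $\gamma/2K$. This zero lies within $C\delta_1/K$ of $z_j$.
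\end{theorem}

\pf
Write $z_j=e^{i\phi_j}$ and $r=e^{-1/K}$, and let $\langle\cdot\rangle$ be the mean over the angle $\phi$. We may take $\delta_0\le1$.

{\it Growth of the logarithms.} For $\alpha=t$ or $d$ put
\[
h_\alpha(\phi)=\sum_l\frac{\alpha_l}{l}r^le^{il\phi},\qquad D_\alpha(\phi,u)=h_\alpha(\phi+u)-h_\alpha(\phi),
\]
so that $P(re^{i\phi})=e^{-h_t(\phi)}$. Parseval's identity and $|e^{iy}-1|^2\le2|y|^{5/3}$ give
\[
\langle|D_\alpha|^2\rangle\le2(K|u|)^{5/3}\nn(\alpha)^2,\qquad\langle|\partial_uD_\alpha|^2\rangle\le K^2\nn(\alpha)^2 .
\]
Since $D_\alpha(\phi,0)=0$, we have $\sup_{|u|\le V}|D_\alpha|^2\le2\int_{-V}^V|D_\alpha||\partial_uD_\alpha|\,\dd u$. By the Cauchy-Schwarz inequality, the mean of this supremum is at most $6(KV)^{11/6}\nn(\alpha)^2$. Define
\[
M_\alpha(\phi)=\sup_{u\in\mathbb R}\frac{|D_\alpha(\phi,u)|}{(1+K|u|)^{19/20}} .
\]
Summing over $V=2^i/K$, $i\ge0$, and using $19/10>11/6$, we get $\langle M_\alpha^2\rangle\ll\nn(\alpha)^2$.

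{\it The exceptional levels.} The local density
\[
p(\phi)=\sum_j\big(1+K^2|e^{i\phi}-z_j|^2\big)^{-1}
\]
is bounded, on comparison with the Poisson kernel, by $(2/K)(K+2\,{\rm Re}\sum_lt_lr^le^{il\phi})$. Hence $\langle p^2\rangle\le4(1+2B^2)$.

Let $Y=M_t+M_d/\delta_1+p$. By the triangle inequality, each of its three terms changes by a factor of at most $4$ when $\phi$ moves by at most $1/K$. Also, at most $2p(\phi)$ of the $\phi_j$ lie within $1/K$ of $\phi$. Therefore
\[
\frac1K\sum_jY(\phi_j)\le2\sum_j\int_{|\phi-\phi_j|\le1/K}Y\,\dd\phi\le8\pi\langle Yp\rangle\ll(1+B)^2 .
\]
So all but $\varepsilon K$ indices satisfy $Y(\phi_j)\le M$, with $M=M(B,\varepsilon)$. Fix such a $j$, with $z_j$ separated as in the statement.

{\it The perturbation.} Let $|z-z_j|\le\gamma/2K$, so that $z=z_je^{i\zeta/K}$ with $|\zeta|\le1$. Apply (\ref{conv}) with $\nu=1$ to $F$ and to $P$. The taper leaves $P$ unchanged, because $P$ has degree $K$. Thus
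\[
e^{-h_d(\phi_j)}Q(z)-P(z)=P(rz_j)\int e^{-D_t(\phi_j,\xi/K)}\Big(e^{D_d(\phi_j,\xi/K)}-1\Big)W(\xi+i-\zeta)\,\dd\xi .
\]
With $X=M(1+|\xi|)^{19/20}$, the factor multiplying $W$ is at most $\delta_1Xe^{2X}$. By (\ref{W}),
\begin{equation}
\label{upper}
\big|e^{-h_d(\phi_j)}Q(z)-P(z)\big|\le C_1\delta_1|P(rz_j)| ,
\end{equation}
where $C_1$ depends only on $M$ and $w$.

{\it The unperturbed determinant.} Let $\phi=\arg z$. For every $i$,
\[
|re^{i\phi}-z_i|^2\le K^{-2}+|e^{i\phi}-z_i|^2\le K^{-2}+|z-z_i|^2/|z| .
\]
Since $|z|^{-K}\le2$, it follows for $z\ne z_j$ that
\[
|P(re^{i\phi})|^2\le2|P(z)|^2\prod_i\big(1+(K|z-z_i|)^{-2}\big).
\]
For $i\ne j$ we have $|z-z_i|\ge|z_j-z_i|/2$, and so $\sum_{i\ne j}(K|z-z_i|)^{-2}\le8p(\phi_j)/\gamma^2\le8M/\gamma^2$. Moreover $|P(re^{i\phi})|\ge e^{-2M}|P(rz_j)|$, because $|\phi-\phi_j|\le1/K$. Hence
\begin{equation}
\label{lower}
|P(z)|\ge C_2^{-1}K|z-z_j|\,|P(rz_j)|,\qquad C_2=2e^{2M+4M/\gamma^2}.
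\end{equation}

The factor $|P(rz_j)|$, which may be extremely large or small, is common to (\ref{upper}) and (\ref{lower}). Rouch\'e's theorem therefore applies on every circle with $C_1C_2\delta_1<K|z-z_j|\le\gamma/2$, and such circles exist if $\delta_0$ is small.
\epf

The linear dependence on $\delta_1$ cannot be improved. Replacing $t_l$ by $s_l=t_le^{-il\delta_1/K}$ gives $\nn(d)\le2B\delta_1$ and rotates every zero by $\delta_1/K$.

We now return to the integrable map.

\begin{theorem}
\label{rings}
For each $\varepsilon>0$ there is a constant $C$ such that the following holds whenever the quantity $\delta$ in (\ref{delta}) is small enough. Exclude a fraction $\varepsilon$ of the rings in case (a), or of the values of $\tau$ in case (b). Then all but $\varepsilon K$ of the $z_n$ of the ring can be paired one-to-one with zeros of $Q$ at distance at most $C\delta/K$.
\end{theorem}

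\pf
Take $\gamma$ to be a small multiple of $\varepsilon^2$, and note that $N$ is large when $\delta$ is small. By Lemma~\ref{means} and Markov's inequality, outside a fraction $\varepsilon$ of the cases we have $\nn(t)\ll1$ and $\nn(d)\ll\delta$, and all but $\varepsilon K/2$ levels are $(\gamma/K)$-isolated. Apply Theorem~\ref{stable} with $\varepsilon/2$. The discs around isolated levels are disjoint, so the pairing is one-to-one.
\epf

For the whole map, $K=N$, the error is $O(N^{-1/2}\log N)$ mean spacings. Since $Q$ has degree at most $(1+\eta)K$, no more than $(\varepsilon+\eta)K$ of its zeros are left unpaired.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Berry-Tabor equivalence with short orbits}
\label{equiv}

The rings whose left ends have a given residue modulo $K$ cover all the states, apart from fewer than $2K$. We call such a family a {\it tiling}. By Theorem~\ref{rings}(a), most rings of most tilings are resolved with periods up to $(1+\eta)K$ as soon as $K/N^{1/3}\to\infty$. The error is then small compared with the spacing $1/K$ within a ring. To merge the rings into one spectrum, it must also be small compared with $1/N$. One further step achieves this. It weights the orbits by a function of the action, as is done in~\cite{WMW}.

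Fix $0<\beta\le1/30$ and put
\begin{equation}
K=\lfloor N^{1/3+2\beta}\rfloor,\qquad\Lambda=\lfloor N^{1/3+3\beta}\rfloor .
\end{equation}
Let $v\ge0$ be a nonzero smooth function, supported in $(\frac12,\frac32)$ and symmetric about $1$. Let $\chi_0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For a ring with midpoint $\bar x$ put $\chi(x)=\chi_0((x-\bar x)/K)$. Project each zero of its $Q$ radially to a point $z$ of the unit circle, and define the {\it refined zero}
\begin{equation}
\label{refine}
z^\sharp=z\exp\!\Big(-\frac i\Lambda\arg S(z)\Big),\qquad S(z)=\sum_{l,m}v(l/\Lambda)\,\chi(x_{m,l})\,A_{m,l}\,z^l ,
\end{equation}
using the principal argument. The $A_{m,l}$ are still the uncorrected terms (\ref{amp}).

\begin{theorem}
\label{short}
Let $f$ obey (\ref{twist}), let $\varepsilon>0$ and let $N$ be large. For all but a fraction $\varepsilon$ of the $K$ tilings, all but $\varepsilon N$ of the $z_n$ can be paired one-to-one with refined zeros so that
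\begin{equation}
|z^\sharp-z_n|\le CN^{-1-\beta}.
\end{equation}
Only orbits of period at most $2N^{1/3+3\beta}$ are used. The constant $C$ and the threshold for $N$ depend on $f$ only through $C_0$.
\end{theorem}

\pf
Every ring belongs to one tiling. By Markov's inequality it suffices to treat all but an arbitrarily small fraction of the levels, in all but an arbitrarily small fraction of the rings.

Discard the rings with $\bar x$ within $3K$ of $0$ or $N$. There are $O(\Lambda^2)$ pairs $(m,l)$ with $l\le2\Lambda$ in all. After discarding a further small fraction of the rings, $O(\Lambda^2K/N)$ of these pairs have $|x_{m,l}-\bar x|\le3K$. By Lemma~\ref{means} we may assume that the level $n$ is $(N^{\beta/2}/\Lambda)$-isolated. Since $\delta\asymp N^{-3\beta/2}$, Theorem~\ref{rings} lets us assume that its projected zero is $z=z_ne^{iu}$ with $u\ll N^{-\beta/2}/\Lambda$.

We shall prove that
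\begin{equation}
\label{claim}
S(z)=\sum_lv(l/\Lambda)e^{ilu}+O(\Lambda K/N).
\end{equation}
By the symmetry of $v$, the main term is $e^{i\Lambda u}$ times a positive number $\asymp\Lambda$. Then $\arg S=\Lambda u+O(K/N)$, and $|z^\sharp-z_n|\ll K/(N\Lambda)\ll N^{-1-\beta}$, as required.

Let $\Phi=\sqrt{N/\Lambda}$, the width of the stationary phase region of an orbit of period $\Lambda$. Note that $K/\Phi\asymp N^{7\beta/2}$. Use a smooth partition of unity to write $\chi=\sum_c\chi_c$. The centres $c$ are half-integers spaced by $\lceil\Phi\rceil$, each $\chi_c$ is supported within $O(\Phi)$ of $c$, and $\chi_c^{(k)}\ll\Phi^{-k}$.

In the part of $S$ that contains $\chi_c$, replace $f$ by its quadratic Taylor polynomial $f_c$ at $c$. A pair $(m,l)$ that contributes before or after the replacement has both of its stationary points within $O(\Phi)$ of $c$, and by (\ref{twist}) they differ by $O(\Phi^2/N)$. The weight $\chi_c$ thus changes by $O(\Phi/N)$, and the modulus of $A_{m,l}$ by a relative amount $O(\Phi/N)$. The phase is the maximum of $mx-lf(x)$, so it changes by $O(\Lambda\Phi^3/N^2)=O(\Phi/N)$. As $A_{m,l}\ll\Phi$, each term changes by $O(\Phi^2/N)=O(1/\Lambda)$. Each pair occurs for $O(1)$ centres, so the total change is $O(\Lambda K/N)$.

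For $f_c$, with $\kappa_c=f''(c)$, the orbit lies at $c+y$ with $l\kappa_cy=m-lf'(c)$. Since $(-1)^me(mc)=1$, its term is $(l\kappa_c)^{-1/2}e(-lf(c)+l\kappa_cy^2/2-\frac18)$. Poisson summation in $m$ turns the weighted sum of these terms exactly into
\begin{equation}
\label{poisson}
\sum_{x\in\mathbb Z+1/2}e\big(-l[f(c)+f'(c)(x-c)]\big)\,b_c(l,x),
\end{equation}
where
\[
b_c(l,x)=\sqrt{l\kappa_c}\;e(-\tfrac18)\int\chi_c(c+y)\,e\big(l\kappa_c[\tfrac12y^2-(x-c)y]\big)\,\dd y .
\]
Here $l\kappa_c\Phi^2\asymp1$. Rescaling $y$ by $\Phi$ and integrating by parts, we find for all $k,k'\ge0$
\begin{equation}
\label{symbol}
\partial_l^kb_c(l,x)\ll\Lambda^{-k}\big(1+|x-c|/\Phi\big)^{-k'} .
\end{equation}
The terms with $|x-c|>\Phi N^{\beta/8}$ are therefore negligible, that is, smaller than any power of $1/N$.

In the remaining terms, $|x-x_n|\le3K$ and the square bracket in (\ref{poisson}) equals $f(x)+O(N^{\beta/4}/\Lambda)$. If $x\ne x_n$, the isolation of the level $n$ shows that the sum over $l$ has the form $\sum_lv(l/\Lambda)b_c(l,x)e(l\vartheta)$ with $\|\vartheta\|\gg N^{\beta/2}/\Lambda$. By (\ref{symbol}) and repeated summation by parts, this too is negligible.

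There remains $x=x_n$. Completing the square, its term in (\ref{poisson}) is
\[
e(-lf_c(x_n))\sqrt{l\kappa_c}\;e(-\tfrac18)\int\chi_c(y)\,e\big(\tfrac12l\kappa_c(y-x_n)^2\big)\,\dd y .
\]
Replace $f_c(x_n)$ by $f(x_n)$ and $\kappa_c$ by $\kappa=f''(x_n)$. By (\ref{twist}) this costs $O(N^{3\beta/8}\Phi/N)$ for each of $O(N^{\beta/8})$ centres, hence $O(K/N)$ in all. The distant centres can now be restored with negligible error, as in (\ref{symbol}). The sum over $c$ becomes
\[
e(-lf(x_n))\sqrt{l\kappa}\;e(-\tfrac18)\int\chi(y)\,e\big(\tfrac12l\kappa(y-x_n)^2\big)\,\dd y .
\]
Now $\chi=1$ within $K/2$ of $x_n$, and $K/\Phi$ is a positive power of $N$. Integration by parts shows that $\chi$ may be replaced by $1$ with negligible error, which leaves $z_n^{-l}$. Multiplying by $v(l/\Lambda)z^l$ and summing over $l$ gives (\ref{claim}).
\epf

The cube root is familiar from lattice point problems, where it also arises from comparing gaps between Farey fractions with stationary phase regions~\cite{Hux}. In the present problem it is a true threshold, in two senses.

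\begin{theorem}
\label{sharp}
Let $f$ obey (\ref{twist}), and let $L\to\infty$ with $L\le RN^{1/3}$. There is $\sigma=\sigma(R,C_0)>0$ such that, for large $N$:

(1) if $K\le L$, at least $\sigma N$ of the rings with $K$ states contain no orbit of period $\le L$;

(2) for each $0<u\le\sigma/N$ there is a function $\tilde f$, obeying (\ref{twist}) with $2C_0$, which has the same orbits of period $\le L$ as $f$ and agrees with $f$ near each of them, but has $\tilde f(x_n)=f(x_n)+u$ for at least $N/3$ levels.
\end{theorem}

\pf
The orbits lie where $f'$ is a fraction with denominator $\le L$. Put $q=L\min(1,1/(4C_0R^3))$. The range of $f'$ has length at least $1/C_0$, so by the equidistribution of Farey fractions it contains $\gg q^2$ reduced fractions with denominator $\le q$. Each is at distance at least $1/(qL)$ from the next fraction with denominator $\le L$. This gives $\gg q^2$ disjoint intervals free of orbits, each of length at least $N/(C_0qL)\ge4K$. Together they contain $\gg Nq/L$ rings, which proves (1).

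Every gap between consecutive orbits has length at least $N/(C_0L^2)\ge N^{1/3}/(C_0R^2)$. The two end intervals have length $O(N/L)$. On each gap add to $f$ a rescaled copy of a fixed smooth bump, equal to $u$ on the middle half and to zero near the ends. The second derivative changes by $O(\sigma N^{-5/3})$ and the third by $O(\sigma N^{-2})$, so (\ref{twist}) holds with $2C_0$ if $\sigma$ is small. The new $\tilde f'$ is strictly increasing and has the same range as $f'$, so no new orbit of period $\le L$ appears. The middle halves contain $(\frac12-o(1))N$ levels.
\epf

An empty ring has $Q\equiv1$. Part (1) therefore shows that the condition $K/N^{1/3}\to\infty$ in Theorem~\ref{rings}(a) is necessary as well as sufficient, for every Hamiltonian.

Part (2) shows that no method whatever, using only the orbits of period $O(N^{1/3})$, can reach the accuracy $o(1/N)$ for most levels throughout the class (\ref{twist}). This does not depend on how the levels are labelled. By Lemma~\ref{means}(b) there are maps in which nine tenths of the levels are $(\gamma/N)$-isolated, with $K=N$ and $\gamma$ fixed. For $u=\min(\sigma,\gamma/2)/N$, at least $N/5$ of the values $\tilde f(x_n)$ are then at distance at least $u$, modulo $1$, from every $f(x_{n'})$. The perturbation depends on $N$, so (2) does not prevent one from reconstructing a smoother $H$ by interpolation from still shorter orbits.

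%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The quadratic model}
\label{model}

The computations of~\cite{OLT} use $H=\frac12(I-{\cal I})^2$. For fixed $\tau$ this satisfies (\ref{twist}). In those computations, however, $\tau$ is of order $\hbar$, so that the eigenphases wind only once around the circle. Their density is then not uniform, and a typical torus takes of order $N$ iterations to complete one turn. We treat this regime directly.

Write $f=\kappa y^2/2$, with $y=x-x_*$ and $\kappa\asymp N^{-2}$. In case (i) of~\cite{OLT} the ring is $|y|<y_+$. It contains $J=2$ branches of the parabola, and we set $y_-=0$. In case (ii) it is $y_-\le y<y_+$, with $y_-\ge0$ and $J=1$. In both cases we assume $y_+\ll N$, and that $\theta_\pm=\kappa y_\pm^2/2$ satisfy $\theta_+-\theta_-\le1$. The edges need not be integers.

We make two adjustments to (\ref{Q}). The term $m=0$, which belongs to the smooth part of the density of states, is left out of $s_l$. And $K\asymp N$ is now a free parameter, to be compared with the local Heisenberg time.

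Fix $\sigma>0$. Consider any level for which $\theta_0=f(x_n)$ and the period $T=1/|f'(x_n)|$ satisfy
\begin{equation}
\label{hyp}
\theta_-+\sigma\le\theta_0\le\theta_+-\sigma,\qquad JT\le K .
\end{equation}
An arbitrarily large proportion of the levels qualify if $\sigma$ is small and $K/N$ is a large constant. For such a level, $T\asymp N$ and $y_0=|x_n-x_*|\asymp N$.

Let $M=\lceil L/T\rceil$, which is bounded, and let $L'=(M+\frac12)T>L$. Then $Q$ is also the tapered series of $e^{-h}$, where
\[
h=\sum_{l\le L'}\frac{s_l}{l}\,e(l\theta),\qquad z=e(\theta).
\]
The orbits with winding number $\pm m$, $m\ge1$, contribute
\begin{equation}
\label{chirp}
e\big(\pm m(x_*+\tfrac12)-\tfrac18\big)\sum_l\frac{e(\psi(l))}{\sqrt{\kappa l^3}},\qquad\psi(l)=\frac{m^2}{2\kappa l}+l\theta .
\end{equation}
The lower sign occurs only in case (i). The period runs from $m/(\kappa y_+)$ to $\min(L',m/(\kappa y_-))$. Hence $m$ is bounded, $l\asymp N$, $\psi''\asymp1/N$ and $\psi'''\ll N^{-2}$.

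Apply the complex conjugate of Lemma~\ref{edge}, with $\lambda=1/N$, to the partial sums over $l$. Then insert the weight $(\kappa l^3)^{-1/2}$ by partial summation. The weight is $O(N^{-1/2})$, its derivative is $O(N^{-3/2})$, and $\int E(l)\,\dd l\ll N\log N$. So (\ref{chirp}) equals its stationary phase terms plus $O(N^{-1/2}[E_1+E_2+\log N])$, where $E_1,E_2\le\sqrt N$ are the values of $E$ at the two ends. There are boundedly many stationary terms, each $O(1)$. Thus $h\ll1$ for all $\theta$.

Now let $\theta$ lie in a small fixed neighbourhood of $\theta_0$, and put $y(\theta)=\sqrt{2\theta/\kappa}$. We have $\psi'(l)=\theta-f(x_{\pm m,l})$. By (\ref{hyp}) this stays in a fixed compact part of $(-1,1)$. It vanishes at $l=m/(\kappa y(\theta))$, which lies in the range of summation exactly when $m\le M$. By (\ref{hyp}) and the choice of $L'$, it is bounded away from zero at both ends, so $E_1,E_2\ll1$. At the stationary point $\psi=my(\theta)$ and $(\kappa l^3\psi'')^{-1/2}=1/m$. Therefore
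\begin{equation}
h=\sum_\pm\sum_{m=1}^M\frac{[-e(y(\theta)\pm x_*)]^m}{m}+O(N^{-1/2}\log N).
\end{equation}

Set $\theta=\theta_0+\xi/(2\pi K)$, so that $y(\theta)=y_0+T\xi/(2\pi K)+O(\xi^2/N)$. With $X_\pm(\xi)=-e(y_0\pm x_*)\,e^{iT\xi/K}$ we obtain
\[
e^{-h}=\exp\Big(-\sum_\pm\sum_{m=1}^M\frac{X_\pm(\xi)^m}{m}\Big)+O\big(N^{-1/2}\log N+\xi^2/N\big).
\]
This holds for all real $\xi$, since $e^{-h}$ and the exponential on the right are bounded. That exponential is an absolutely convergent series in the $X_\pm$, and it agrees with $\prod_\pm(1-X_\pm)$ up to total degree $M\ge J$. In (\ref{conv}), with $\nu=0$, a monomial of degree $k$ acquires the factor $w(kT/K)$. This is $1$ for $k\le J$ and $0$ for $k>M$. We have proved the following.

\begin{theorem}
\label{quad}
For every level satisfying (\ref{hyp}), uniformly for complex $|\zeta|\le1$,
\begin{equation}
\label{local}
Q\big(z_ne^{i\zeta/K}\big)=\prod_\pm\big(1-X_\pm(\zeta)\big)+O(N^{-1/2}\log N),
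\end{equation}
where the product runs over the $J$ branches.
\end{theorem}

\subsection{Case (i)}

Since $x_n$ is a half-integer, the factor in (\ref{local}) from its own branch is $1-e^{iT\zeta/K}$. The other factor is $1-e(\mp2x_*)e^{iT\zeta/K}$. If $\|2x_*\|\ge\sigma$, the latter is bounded away from zero near $\zeta=0$, and Rouch\'e's theorem gives a zero of $Q$ within $O(N^{-3/2}\log N)$ of $z_n$.

If $\|2x_*\|$ is small, the levels form nearly degenerate pairs. Take $\rho$ to be a large multiple of $N^{-1/4}(\log N)^{1/2}$. On one of the circles $|\zeta|=\rho$ and $|\zeta|=3\rho$ both factors are $\gg\rho$. Hence $Q$ has a zero within $O(N^{-5/4}(\log N)^{1/2})$ of $z_n$, whatever the value of $x_*$. This is still a vanishing fraction of the mean spacing.

\subsection{Case (ii)}

Here the product is just $1-e^{iT\zeta/K}$. Every level satisfying (\ref{hyp}) has a zero of $Q$ within $O(N^{-3/2}\log N)$. The same accuracy is reached in case (i), for all $x_*$, if the two branches are treated as separate rings.

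%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

The question raised in~\cite{OLT} has a positive answer: finitely many uncorrected Berry-Tabor terms, combined in a spectral determinant, do give individual eigenvalues. For a twist map the edge errors are large at particular periods but small in mean square, and by Theorem~\ref{stable} a tapered determinant responds only to the mean square. Additional edges can then be introduced on purpose. They reduce the longest period needed from $N/2$ to $N^{1/3+\epsilon}$, and Theorem~\ref{sharp} shows that the exponent cannot be lowered in the class (\ref{twist}).

These results have limits. They concern all but a small fraction of the levels, and a small fraction of the zeros may be spurious. The zeros of $Q$ lie near the unit circle but need not lie on it. The constants have not been optimized and no numerical test has been made, so we make no claim for the small dimensions, around $N=48$, at which roots were computed in~\cite{OLT}. The cube root refers to fixed $\tau$; for $\tau$ of order $\hbar$, typical orbits already have periods of order $N$.

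The division into rings relies on a conserved action and has no evident counterpart for chaotic maps. Theorem~\ref{stable}, on the other hand, applies to any unitary map with $\nn(t)$ bounded. For a mixed or chaotic system it reduces the convergence of the resummed levels, apart from near degeneracies, to a mean square estimate of the trace errors up to just beyond the Heisenberg time.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Edge estimates}

We prove Lemma~\ref{edge}. The truncated Poisson formula (Lemma 4.7 of~\cite{Tit}) states that, for continuous increasing $\Psi'$,
\[
\sum_{a\le n<b}e(-\Psi(n))=\sum_{\Psi'(a)-\frac12<m<\Psi'(b)+\frac12}\int_a^be(mx-\Psi(x))\,\dd x+O\big(\log(2+\Psi'(b)-\Psi'(a))\big).
\]
The error is $O(\log N)$. At most two of the integrals have no stationary point in $[a,b)$. The first and second derivative tests (Lemmas 4.2 and 4.4 of~\cite{Tit}) bound each of them by $O(1/\min|\Psi'-m|)$ and by $O(\lambda^{-1/2})$, hence by $O(E(a)+E(b))$.

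For each of the other $O(\lambda N)$ values of $m$, put
\[
V(x)=\Psi(x)-\Psi(\xi_m)-m(x-\xi_m)=\tfrac12y^2 ,
\]
where $y$ has the sign of $x-\xi_m$. The integral becomes $e(m\xi_m-\Psi(\xi_m))\int g(y)\,e(-y^2/2)\,\dd y$, with $g=\dd x/\dd y$ and $g(0)=\Psi''(\xi_m)^{-1/2}$. From $g^2=2V/V'^2$ we get
\[
\frac{\dd g}{\dd y}=\frac{V'^2-2VV''}{V'^3}.
\]
The numerator vanishes at $\xi_m$ and has derivative $-2VV'''$, so it is $\ll\lambda^2|x-\xi_m|^3/N$. Hence $\dd g/\dd y\ll1/(\lambda N)$.

The function $k(y)=(g(y)-g(0))/y$ thus satisfies $k\ll1/(\lambda N)$ and $k'\ll1/(\lambda N|y|)$, and $|y|\ll N$ throughout. Estimating trivially for $|y|\le1$ and integrating by parts elsewhere,
\[
\int\big(g(y)-g(0)\big)e(-y^2/2)\,\dd y\ll\frac{\log N}{\lambda N}.
\]
These errors add up to $O(\log N)$.

The remaining Fresnel integral is
\[
g(0)\int_{y(a)}^{y(b)}e(-y^2/2)\,\dd y=g(0)\,e(-\tfrac18)+O\Big(\sum_{x=a,b}\lambda^{-1/2}\min\big(1,|y(x)|^{-1}\big)\Big).
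\]
Since $|y(x)|\asymp\lambda^{-1/2}|\Psi'(x)-m|$, the error from the edge $x$ is $\ll\min(\lambda^{-1/2},|\Psi'(x)-m|^{-1})$. The integer nearest to $\Psi'(x)$ contributes $O(E(x))$, and the others $O(\log N)$ in total. This proves the lemma.

\end{document}
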